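\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[final]{hyperref}

\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Well-posedness of a Whitham--Boussinesq system]
{A short proof of well-posedness for a system of Whitham--Boussinesq type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35A01, 76B15}

\begin{document}

\begin{abstract}
We give an elementary proof of the local and global well-posedness theorems of Dinvay, Selberg and Tesfahun for a Whitham--Boussinesq system. It uses no dispersive estimates and no dyadic decompositions. Instead we combine the absence of three-wave resonances with a H\"older norm in time, taken separately at each frequency. A single bilinear estimate covers all dimensions and also propagates regularity. In one dimension it lowers the threshold from $s>-1/10$ to $s>-1/4$.
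\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\partial_t\eta+\nabla\cdot v&=-K^2\nabla\cdot(\eta v),\\
\partial_t v+K^2\nabla\eta&=-K^2\nabla\left(|v|^2/2\right)
\end{aligned}
\right.
\end{equation}
on $\R^{d+1}$, where $K=K(D)$, $D=-i\nabla$, is the Fourier multiplier with symbol
\[
K(\xi)=\sqrt{\tanh|\xi|/|\xi|}\sim\angles{\xi}^{-1/2},
\qquad \angles{\xi}=(1+|\xi|^2)^{1/2}.
\]
For $d=1,2$ it models waves on a layer of ideal fluid. The real function $\eta$ is the elevation of the surface. The real vector field $v$ is a velocity and is curl free, which is no restriction if $d=1$. Let $X^s$ be the space of such pairs $(\eta,v)$ in $H^s(\R^d)\times (H^{s+1/2}(\R^d))^d$, with the equivalent norm
\[
\norm{(\eta,v)}_{X^s}^2=\norm{\eta}_{H^s}^2+\norm{K^{-1}v}_{H^s}^2 .
\]
We prescribe
\begin{equation}\label{data}
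(\eta,v)(0)=(\eta_0,v_0)\in X^s .
\end{equation}
The system is Hamiltonian, with energy
\begin{equation}\label{energy}
\mathcal H(\eta,v)=\frac12\int_{\R^d}\left(\eta^2+|K^{-1}v|^2+\eta|v|^2\right)dx .
\end{equation}

The model is due to Dinvay, Dutykh and Kalisch \cite{DDK}, and its local theory began with the energy method in \cite{Dinvay}. Sobolev product estimates alone give local well-posedness for $s>(d-1)/2$. Dinvay, Selberg and Tesfahun \cite{DST} reached $s>-1/10$ for $d=1$ and $s>1/4$ for $d=2$ by means of stationary phase, frequency localized Strichartz estimates and Bourgain spaces. For $d=1$ and $s\ge0$ they also proved global existence for data small in $X^0$, propagating regularity with the Brezis--Gallouet inequality and a logarithmic Gronwall lemma.

The local argument was later streamlined by Tesfahun \cite{Tesfahun} for $d=2$, and by Deneke, Dufera and Tesfahun \cite{DDT} for $d\ge2$ and $s>d/2-3/4$. These papers use van der Corput's lemma and avoid Bourgain spaces. They still pass through bounds on derivatives of the dispersion relation, Bessel function asymptotics, a $TT^*$ argument and dyadic summation.

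We prove the following two theorems with none of these tools. Together they contain Theorems 1--3 of \cite{DST}.

\begin{theorem}[Local existence]\label{thm-local}
Let $d\ge1$ and $s>d/2-3/4$, that is, $s>-1/4$ in 1d and $s>1/4$ in 2d. To each $R>0$ there corresponds $T>0$ such that \eqref{sys}, \eqref{data} has a solution in $C([0,T];X^s)$ whenever $\norm{(\eta_0,v_0)}_{X^s}\le R$. The solution is unique in a subspace of $C([0,T];X^s)$. The data-to-solution map is Lipschitz on this ball and real analytic in its interior.
\end{theorem}

\begin{theorem}[Global existence in 1d]\label{thm-global}
Let $d=1$. There is $\delta>0$ with the following property. If $s\ge0$, $(\eta_0,v_0)\in X^s$ and
\[
\norm{\eta_0}_{L^2}+\norm{v_0}_{H^{1/2}}\le\delta,
\]
then the solution of Theorem \ref{thm-local} extends to a solution in $C(\R;X^s)$. Its $X^s$ norm grows at most exponentially.
\end{theorem}

\begin{remark}\label{rem-unique}
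If $s>d/2-5/8$, uniqueness holds in all of $C([0,T];X^s)$; see Section \ref{sec-unique}. This was noted in \cite{DST} for $s>(d-1)/2$.
\end{remark}

\begin{remark}
It was asked in \cite{DST} whether the 1d threshold can be lowered to $-1/8$. Theorem \ref{thm-local} shows that it can. Below $-1/4$ the nonlinearity has no continuous extension to $X^s$. Indeed, if $\psi\ne0$ is a real Schwartz function and $s<-1/4$, then $(\eta_n,v_n)=(n^{1/4},n^{-1/4})\,\psi(x)\cos nx$ tends to zero in $X^s$, while $K^2\partial_x(\eta_nv_n)$ tends weakly to $K^2\partial_x(\psi^2)/2\neq0$.
\end{remark}

In Section \ref{sec-diag} we write the system as one integral equation for the profile of the solution, that is, the solution with the linear flow removed. Each quadratic interaction then carries a factor $e^{it\Omega}$. Section \ref{sec-res} shows that $1+|\Omega|\gtrsim\mu^{1/2}$, where $\mu$ is the lowest of the three frequencies involved. In Section \ref{sec-est} we see that integration against $e^{it\Omega}$ gains $|\Omega|^{-1/2}$ in the H\"older algebra $C^{1/2}([0,T])$. This yields $\mu^{-1/4}$, which is the quarter of a derivative separating $(d-1)/2$ from $d/2-3/4$. The theorems follow in Section \ref{sec-proofs}.

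The ingredients have a history. That gravity waves have no resonant triads goes back to Phillips \cite{Phillips}. Non-resonance is the basis of Shatah's normal form method \cite{Shatah}, which was applied to the Whitham equation in \cite{EW}. Trading time regularity of the profile for powers of $\Omega$ is Bourgain's idea \cite{Bourgain}. H\"older norms of the profile were used, together with Young and rough integration, by Gubinelli \cite{Gubinelli} and by Chouk and Gubinelli \cite{CG}. Here the H\"older norm is placed inside the $L^2_\xi$ norm, so that such integration theory is replaced by the textbook half-period shift for Fourier coefficients \cite[Chapter II]{Zygmund}. The diagonalization and the continuity argument for the energy follow \cite{DST}.

\section{Diagonalization and reformulation of the local theorem}\label{sec-diag}

We use the unitary Fourier transform. Implicit constants may depend on $d$ and on Sobolev indices, but not on $T$. Throughout, $s>d/2-3/4\ge-1/4$.

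First we check that the nonlinear terms make sense. Since $s+1/2\ge-s$, the Cauchy--Schwarz inequality and $\angles{\xi_2}^s\lesssim\angles{\xi}^{|s|}\angles{\xi-\xi_2}^s$ give
\begin{equation}\label{product}
(|\hat f|*|\hat g|)(\xi)\lesssim\angles{\xi}^{|s|}\norm{f}_{H^s}\norm{g}_{H^{s+1/2}} .
\end{equation}
So $\eta v$ and $|v|^2$ depend continuously on $(\eta,v)\in X^s$, with values in a Sobolev space of negative order. Solutions in $C([0,T];X^s)$ are understood in the sense of distributions, or equivalently through Duhamel's formula in such a space.

Let $\mathcal R=|D|^{-1}\nabla$ and
\[
m=m(D),\qquad m(\xi)=|\xi|K(\xi)=\sqrt{|\xi|\tanh|\xi|}.
\]
A curl free field can be written as $v=K\mathcal R\phi$, with the real function $\phi=-K^{-1}\mathcal R\cdot v$. The map
\[
(\eta,v)\mapsto u=\eta+i\phi
\]
is a real-linear isometry of $X^s$ onto $H^s(\R^d;\C)$. Because $\nabla\cdot v=-m\phi$ and $K^2\nabla=K\mathcal R\,m$, the problem \eqref{sys}, \eqref{data} is equivalent to
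\begin{equation}\label{ueq}
\partial_tu+imu=F(u):=-K^2\nabla\cdot(\eta v)-\tfrac i2\,m\left(|v|^2\right),
\qquad u(0)=u_0\in H^s .
\end{equation}

Define the \emph{profile} of $u$ by $w(t,\xi)=e^{itm(\xi)}\hat u(t,\xi)$. Put $w_{1}=w$ and $w_{-1}(t,\xi)=\overline{w(t,-\xi)}$. Then
\[
\hat\eta=\frac12\sum_{j=\pm1}e^{-ijtm(\xi)}w_j,
\qquad
\hat v=\frac{K(\xi)\,\xi}{2|\xi|}\sum_{j=\pm1}j\,e^{-ijtm(\xi)}w_j .
\]
From now on $\xi=\xi_1+\xi_2$, and we abbreviate
\[
\lambda=\angles{\xi},\quad \lambda_1=\angles{\xi_1},\quad \lambda_2=\angles{\xi_2},
\quad \mu=\min(\lambda,\lambda_1,\lambda_2).
\]
Each of $\lambda,\lambda_1,\lambda_2$ is at most the sum of the other two. Duhamel's formula for \eqref{ueq} reads
\begin{equation}\label{weq}
w=\hat u_0+B(w,w),
\end{equation}
where $B$ is the real-bilinear operator
\begin{equation}\label{B}
B(w,z)(t,\xi)=\sum_{j,k=\pm1}\int_{\R^d}a_{jk}
\int_0^te^{it'\Omega_{jk}}w_j(t',\xi_1)z_k(t',\xi_2)\,dt'\,d\xi_1 .
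\end{equation}
Here
\[
\Omega_{jk}=m(\xi)-jm(\xi_1)-km(\xi_2),
\]
\[
a_{jk}=\frac{-ikK(\xi_2)}{4(2\pi)^{d/2}}
\left(K^2(\xi)\,\xi+\frac j2\,m(\xi)K(\xi_1)\frac{\xi_1}{|\xi_1|}\right)\cdot\frac{\xi_2}{|\xi_2|},
\]
and the exchange of integrals is justified by \eqref{product}. Since $K^2(\xi)|\xi|\le1$ and $m(\xi)\le\lambda_1^{1/2}+\lambda_2^{1/2}$, we have
\begin{equation}\label{a}
|a_{jk}|\lesssim\min(\lambda_1,\lambda_2)^{-1/2}.
\end{equation}
Nothing else about $a_{jk}$ will be used.

We shall prove the local theorem in the following form, in which the existence time is controlled by a lower norm of the data. The spaces $Y^s_T$ are defined in Section \ref{sec-spaces}.

\begin{theorem}\label{thm-reform}
Let $d/2-3/4<\sigma\le s$ and $R>0$. For all $T>0$ sufficiently small in terms of $d,\sigma,s,R$, the following holds. If $u_0\in H^s$ and $\norm{u_0}_{H^\sigma}\le R$, then \eqref{ueq} has a solution $u\in C([0,T];H^s)$ whose profile satisfies
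\[
\sup_{0\le t\le T}\norm{u(t)}_{H^s}\le\norm{w}_{Y^s_T}\le2\norm{u_0}_{H^s}.
\]
The solutions corresponding to two such data obey
\[
\norm{w-\tilde w}_{Y^\sigma_T}\le2\norm{u_0-\tilde u_0}_{H^\sigma}.
\]
Moreover, on an interval $[0,T_*]$ of any length, \eqref{ueq} has at most one solution with profile in $Y^\sigma_{T_*}$.
\end{theorem}

\section{Lower bound for $\Omega_{jk}$}\label{sec-res}

\begin{lemma}[Non-resonance]\label{lm-res}
For all $\xi_1,\xi_2\in\R^d$ and $j,k=\pm1$,
\[
\mu^{1/2}\le7+2|\Omega_{jk}| .
\]
\end{lemma}

\begin{proof}
For $r\ge0$ we have
\[
0\le\sqrt r-\sqrt{r\tanh r}\le\sqrt r\,(1-\tanh r)\le2\sqrt r\,e^{-2r}\le1 .
\]
Let $a\le b\le c$ be the numbers $|\xi|,|\xi_1|,|\xi_2|$ in increasing order. Then $\Omega_{jk}$ is within $3$ of a sum $\pm\sqrt a\pm\sqrt b\pm\sqrt c$. After an overall change of sign this sum has at most one minus, so its modulus is at least $\sqrt a+\sqrt b-\sqrt c$. The triangle inequality gives
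\[
c\le b+a\le b+\sqrt{ab}\le\left(\sqrt b+\tfrac12\sqrt a\right)^2 .
\]
Hence $|\Omega_{jk}|\ge\frac12\sqrt a-3$. Finally, $\mu^{1/2}\le1+\sqrt a$.
\end{proof}

\section{Function spaces, linear and bilinear estimates}\label{sec-est}

\subsection{Function spaces}\label{sec-spaces}

For $f:[0,T]\to\C$ let
\[
[f]=\sup_{t\ne t'}\frac{|f(t)-f(t')|}{|t-t'|^{1/2}},
\qquad
|f|_T=\sup|f|+[f].
\]
This is the norm of $C^{1/2}([0,T])$, and $|fg|_T\le|f|_T|g|_T$. Let $Y^s_T$ consist of the functions $w(t,\xi)$ on $[0,T]\times\R^d$, continuous in $t$ and measurable in $\xi$, for which
\[
\norm{w}_{Y^s_T}=\left(\int_{\R^d}\angles{\xi}^{2s}\,|w(\cdot,\xi)|_T^2\,d\xi\right)^{1/2}<\infty .
\]
Functions that agree for almost every $\xi$ are identified. The integrand is measurable, since the suprema may be taken over rational times. The usual proof of completeness of $L^2$ shows that $Y^s_T$ is a Banach space, and that a convergent sequence has a subsequence converging in $|\cdot|_T$ for almost every $\xi$.

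By dominated convergence, every $w\in Y^s_T$ is the profile of some $u\in C([0,T];H^s)$, and $\sup_t\norm{u(t)}_{H^s}\le\norm{w}_{Y^s_T}$. These $u$ form the subspace meant in Theorem \ref{thm-local}. As a function constant in time, $\hat u_0$ has norm $\norm{\hat u_0}_{Y^s_T}=\norm{u_0}_{H^s}$.

\subsection{Linear estimate}

\begin{lemma}\label{lm-osc}
Let $0<T\le1$, $\Omega\in\R$ and $h=\min(T,\pi/|\Omega|)$. Then
\[
\left|\,\int_0^{t}e^{it'\Omega}f(t')\,dt'\,\right|_T\le2h^{1/2}|f|_T ,
\]
where the norm on the left is that of a function of $t$.
\end{lemma}

\begin{proof}
For $0\le a<b\le T$ put $\ell=b-a$ and $J=\int_a^be^{it\Omega}f(t)\,dt$. We claim that
\[
|J|\le(\ell h)^{1/2}|f|_T .
\]
If $\ell\le h$, this follows from $|J|\le\ell\sup|f|$. If $\ell>h$, then $h=\pi/|\Omega|$ and $e^{ih\Omega}=-1$, so
\[
2J=\int_a^{b-h}e^{it\Omega}\bigl(f(t)-f(t+h)\bigr)\,dt
+\left(\int_a^{a+h}+\int_{b-h}^b\right)e^{it\Omega}f(t)\,dt .
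\]
As $h<\ell\le1$, we get $2|J|\le\ell h^{1/2}[f]+2h\sup|f|\le2(\ell h)^{1/2}|f|_T$.

The claim bounds the H\"older seminorm of the primitive by $h^{1/2}|f|_T$. Taking $a=0$ gives the same bound for its supremum.
\end{proof}

\subsection{Bilinear estimate}

\begin{lemma}\label{lm-bil}
Let $d/2-3/4<\sigma\le s$, and choose $0<\theta\le1/2$ so that
\[
p:=\sigma+3/4-\theta/2>d/2 .
\]
Then for $0<T\le1$,
\[
\norm{B(w,z)}_{Y^s_T}\le CT^\theta
\left(\norm{w}_{Y^\sigma_T}\norm{z}_{Y^s_T}+\norm{w}_{Y^s_T}\norm{z}_{Y^\sigma_T}\right),
\]
with $C$ independent of $T$.
\end{lemma}

\begin{proof}
The number $h=\min(T,\pi/|\Omega_{jk}|)$ satisfies $h\le T$, and $h\mu^{1/2}\le7+2\pi$ by Lemma \ref{lm-res}. Thus
\[
h^{1/2}=h^\theta h^{1/2-\theta}\lesssim T^\theta\mu^{-1/4+\theta/2}.
\]
Let $W(\xi)=\max_\pm|w(\cdot,\pm\xi)|_T$ and $Z(\xi)=\max_\pm|z(\cdot,\pm\xi)|_T$. Apply Lemma \ref{lm-osc} to the inner integral in \eqref{B} and use \eqref{a}. This gives
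\begin{equation}\label{pointwise}
\lambda^s|B(w,z)(\cdot,\xi)|_T\lesssim T^\theta\int_{\R^d}
\frac{\lambda^s\mu^{-1/4+\theta/2}}{\min(\lambda_1,\lambda_2)^{1/2}}\,W(\xi_1)Z(\xi_2)\,d\xi_1 .
\end{equation}
The kernel is symmetric in $\xi_1,\xi_2$, so it suffices to treat the region $\lambda_1\le\lambda_2$. There
\begin{equation}\label{weights}
\lambda^s\lambda_1^{-1/2}\lesssim\mu^{-\sigma-1/2}\lambda_1^\sigma\lambda_2^s .
\end{equation}
Indeed, if $\lambda_1\le\lambda$, then $\mu=\lambda_1$ and $\lambda\sim\lambda_2$, so the two sides are comparable. If $\lambda<\lambda_1$, then $\mu=\lambda$ and $\lambda_1\sim\lambda_2$. In that case \eqref{weights} reduces to $(\lambda/\lambda_1)^{s+\sigma+1/2}\lesssim1$, which holds because $s\ge\sigma>-1/4$.

Put $f=\angles{\cdot}^\sigma W$, $g=\angles{\cdot}^sZ$ and $\rho=\angles{\cdot}^{-p}$, so that $\rho\in L^2(\R^d)$. In our region $\mu^{-p}\le\rho(\xi)+\rho(\xi_1)$. By \eqref{weights}, its contribution to the integral in \eqref{pointwise} is at most a constant times
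\[
\rho\cdot(f*g)+(\rho f)*g .
\]
By the inequalities of Cauchy--Schwarz and Young, the $L^2$ norm of this function is at most
\[
\norm{\rho}_{L^2}\norm{f*g}_{L^\infty}+\norm{\rho f}_{L^1}\norm{g}_{L^2}
\le2\norm{\rho}_{L^2}\norm{f}_{L^2}\norm{g}_{L^2}
\lesssim\norm{w}_{Y^\sigma_T}\norm{z}_{Y^s_T}. \qedhere
\]
\end{proof}

\section{Proof of the theorems}\label{sec-proofs}

\subsection{Proof of Theorems \ref{thm-reform} and \ref{thm-local}}

Let $C$ be a constant for which Lemma \ref{lm-bil} holds with both pairs $(\sigma,\sigma)$ and $(\sigma,s)$. Take any $0<T\le1$ with $16CRT^\theta\le1$. The set
\[
\mathcal D=\left\{w:\ \norm{w}_{Y^\sigma_T}\le2R,\ \norm{w}_{Y^s_T}\le2\norm{u_0}_{H^s}\right\}
\]
is closed in $Y^\sigma_T$ by Fatou's lemma. For $w\in\mathcal D$ and $r\in\{\sigma,s\}$, Lemma \ref{lm-bil} gives $\norm{B(w,w)}_{Y^r_T}\le\frac14\norm{w}_{Y^r_T}$. Hence $w\mapsto\hat u_0+B(w,w)$ maps $\mathcal D$ into itself. Writing $B(w,w)-B(z,z)=B(w-z,w)+B(z,w-z)$, we also get
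\begin{equation}\label{diff}
\norm{B(w,w)-B(z,z)}_{Y^\sigma_T}
\le2CT^\theta\left(\norm{w}_{Y^\sigma_T}+\norm{z}_{Y^\sigma_T}\right)\norm{w-z}_{Y^\sigma_T}.
\end{equation}
On the ball of radius $2R$ in $Y^\sigma_T$ the right side is at most $\frac12\norm{w-z}_{Y^\sigma_T}$. The contraction principle yields a solution of \eqref{weq} in $\mathcal D$, and the same inequality yields the Lipschitz bound.

Now suppose that $w,z\in Y^\sigma_{T_*}$ solve \eqref{weq} with the same data. By \eqref{diff} they agree on an interval $[0,T']$, where $T'>0$ depends only on their norms. Moving the time origin to $t_0$ replaces $w$ by $e^{-it_0m(\xi)}w(t_0+t,\xi)$, which does not increase the norm. So finitely many repetitions give $w=z$ on $[0,T_*]$. This proves Theorem \ref{thm-reform}.

The choice $\sigma=s$ gives Theorem \ref{thm-local}, apart from analyticity. For that, note that $w-\hat u_0-B(w,w)$ is a continuous polynomial in $(u_0,w)$. At a solution, its derivative in $w$ differs from the identity by an operator of norm at most $8CRT^\theta\le1/2$. The analytic implicit function theorem therefore applies. \qed

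\subsection{Proof of Theorem \ref{thm-global}}

Let $d=1$. Since $H^{1/2}(\R)\subset L^4(\R)$, the energy \eqref{energy} is a continuous polynomial on $X^0$, and for some $c>0$
\begin{equation}\label{coercive}
\left|2\mathcal H-\norm{u}_{L^2}^2\right|\le\norm{\eta}_{L^2}\norm{v}_{L^4}^2\le c\norm{u}_{L^2}^3 .
\end{equation}
Put $R=1/(2c)$. Fix $T$ so that Theorem \ref{thm-reform} applies with this $R$, with $\sigma=0$, and with both upper indices $s$ and $1$.

We first show that $\mathcal H$ is conserved on $[0,T]$ whenever $\norm{u_0}_{L^2}\le R$. If $u_0\in H^1$, then $(\eta,v)\in C([0,T];X^1)$. The functions
\[
P=\eta+v^2/2,\qquad Q=K^{-2}v+\eta v
\]
then lie in $C([0,T];H^{1/2})$, and \eqref{sys} says that $\partial_t\eta=-K^2\partial_xQ$ and $\partial_tv=-K^2\partial_xP$. The operator $K^2\partial_x=i\tanh D$ is bounded on $H^{1/2}$ and skew-adjoint on $L^2$. Hence $(\eta,v)\in C^1([0,T];X^0)$ and
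\[
\frac{d\mathcal H}{dt}=\int_\R(P\,\partial_t\eta+Q\,\partial_tv)\,dx=0 .
\]
For general $u_0$, truncate $\hat u_0$ to $|\xi|\le n$ and let $n\to\infty$. The corresponding solutions converge in $C([0,T];L^2)$ by the Lipschitz bound, so conservation passes to the limit.

Choose $\delta$, independently of $s$, so that the smallness hypothesis implies $\norm{u_0}_{L^2}\le R/2$. By \eqref{coercive} we have $2\mathcal H\le5R^2/16$ initially, whereas $2\mathcal H\ge R^2/2$ whenever $\norm{u}_{L^2}=R$. Thus the continuous function $\norm{u(t)}_{L^2}$ never reaches $R$, and Theorem \ref{thm-reform} can be applied again at the times $T,2T,\dots$ with the same step. It gives
\[
\norm{u(t)}_{H^s}\le2^{n}\norm{u_0}_{H^s}\qquad\text{for }0\le t\le nT .
\]
H\"older functions on adjacent intervals can be glued, so the resulting profile lies in $Y^s_{nT}$ for every $n$. By uniqueness, this solution extends the local one. Negative times follow from the symmetry $(\eta,v)(t)\mapsto(\eta,-v)(-t)$ of \eqref{sys}. \qed

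\subsection{Proof of Remark \ref{rem-unique}}\label{sec-unique}

This supplement is not needed for the theorems. It uses the classical product law \cite[Section 8.3]{Hormander}: multiplication is bounded from $H^a\times H^b$ to $H^{a+b-d/2}$ if $a,b<d/2$ and $a+b>0$.

Lowering $s$ if necessary, assume that $d/2-5/8<s<d/2-1/2$. Set $\sigma=2s+1/2-d/2$, so that $d/2-3/4<\sigma<s$. If $u\in C([0,T];H^s)$ solves \eqref{ueq}, the product law gives $F(u)\in C([0,T];H^\sigma)$. Thus
\[
w(t,\xi)=\hat u_0(\xi)+\int_0^tG(t',\xi)\,dt',
\qquad \angles{\xi}^\sigma G\in L^2([0,T]\times\R^d).
\]
By the Cauchy--Schwarz inequality in time,
\[
|w(\cdot,\xi)|_T\le|\hat u_0(\xi)|+\left(1+T^{1/2}\right)\norm{G(\cdot,\xi)}_{L^2(0,T)} .
\]
Hence $w\in Y^\sigma_T$, and the uniqueness part of Theorem \ref{thm-reform} applies. \qed

\begin{thebibliography}{99}

\bibitem{Bourgain}
J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV-equation}, Geom. Funct. Anal. \textbf{3} (1993), 209--262.

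\bibitem{CG}
K.~Chouk and M.~Gubinelli, \emph{Nonlinear PDEs with modulated dispersion I: Nonlinear Schr\"odinger equations}, arXiv:1303.0822.

\bibitem{DDT}
T.~Deneke, T.~T. Dufera and A.~Tesfahun, \emph{Dispersive estimates for linearized water wave type equations in $\R^d$}, arXiv:2106.02717.

\bibitem{Dinvay}
E.~Dinvay, \emph{On well-posedness of a dispersive system of the Whitham--Boussinesq type}, Appl. Math. Lett. \textbf{88} (2019), 13--20.

\bibitem{DDK}
E.~Dinvay, D.~Dutykh and H.~Kalisch, \emph{A comparative study of bi-directional Whitham systems}, Appl. Numer. Math. \textbf{141} (2019), 248--262.

\bibitem{DST}
E.~Dinvay, S.~Selberg and A.~Tesfahun, \emph{Well-posedness for a dispersive system of the Whitham--Boussinesq type}, SIAM J. Math. Anal. \textbf{52} (2020); arXiv:1902.09438.

\bibitem{EW}
M.~Ehrnstr\"om and Y.~Wang, \emph{Enhanced existence time of solutions to evolution equations of Whitham type}, Discrete Contin. Dyn. Syst. \textbf{42} (2022).

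\bibitem{Gubinelli}
M.~Gubinelli, \emph{Rough solutions for the periodic Korteweg--de Vries equation}, arXiv:math/0610006.

\bibitem{Hormander}
L.~H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Math\'ematiques \& Applications, vol.~26, Springer, Berlin, 1997.

\bibitem{Phillips}
O.~M. Phillips, \emph{On the dynamics of unsteady gravity waves of finite amplitude. Part 1. The elementary interactions}, J. Fluid Mech. \textbf{9} (1960), 193--217.

\bibitem{Shatah}
J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{Tesfahun}
A.~Tesfahun, \emph{Long-time existence for a Whitham--Boussinesq system in two dimensions}, arXiv:2201.03628.

\bibitem{Zygmund}
A.~Zygmund, \emph{Trigonometric series}, vol.~I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
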